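\documentclass{amsart}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\JJ}{\mathcal{J}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{Mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\title[A presentation of the Cremona group without base-points]{The Urech--Zimmermann presentation of the plane Cremona group without base-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

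\begin{document}

\begin{abstract}
Urech and Zimmermann found defining relations between the Noether--Castelnuovo generators of the plane Cremona group over an algebraically closed field. We give a short algebraic proof of their theorem. It uses no blow-ups, no base-points and no earlier presentation of the Cremona group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Fix an algebraically closed field $\kk$ of any characteristic, and let $\Bir(\PP^2)$ be the group of birational self-maps of the projective plane over $\kk$. We use homogeneous coordinates $[X:Y:Z]$ and affine coordinates $x=X/Z$, $y=Y/Z$, and we denote a map by the list of its components. According to Noether and Castelnuovo, $\PGL_3(\kk)$ and the involution
\[
\sigma=[YZ:XZ:XY]=(1/x,1/y)
\]
generate $\Bir(\PP^2)$ (see \cite{C01}, and \cite[Chapter V, \S5]{S65} for arbitrary characteristic). Urech and Zimmermann determined the relations. In their statement, $D_2$ and $S_3$ are the subgroups of $\PGL_3(\kk)$ given by the diagonal matrices and by the permutation matrices.

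\begin{Mthm}[\cite{UZ19}]
The group $\Bir(\PP^2)$ has the presentation with generators $\sigma$ and the elements of $\PGL_3(\kk)$, and with the relations
\begin{enumerate}
\item\label{rel1} $g_1g_2=g_3$ whenever this equality holds in $\PGL_3(\kk)$,
\item\label{rel2} $\sigma^2=1$,
\item\label{rel3} $\sigma s=s\sigma$ for $s\in S_3$,
\item\label{rel4} $\sigma d\sigma d=1$ for $d\in D_2$,
\item\label{rel5} $(\sigma h)^3=1$ for $h=[Z-X:Z-Y:Z]=(1-x,1-y)$.
\end{enumerate}
\end{Mthm}

The purpose of this note is to prove this theorem by elementary algebra. The only result on $\Bir(\PP^2)$ that we quote is that these elements generate it.

Relations (\ref{rel2}), (\ref{rel4}) and (\ref{rel5}) have the shape of the classical relations of $\PGL_2$, and we use this twice. Over the ring $\kk\times\kk$ it shows that the presented group contains $\PGL_2(\kk)\times\PGL_2(\kk)$. Over the field $\kk(x)$ it shows that the presented group contains $\PGL_2(\kk(x))$, and then the whole de Jonqui\`eres group (Proposition~\ref{prop:J}). One lemma on the division of $2\times 2$ polynomial matrices reduces an arbitrary relation to a relation in that group.

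\subsection{Previous presentations and proofs}
Gizatullin \cite{G82} described the relations between quadratic maps. Later presentations, due to Iskovskikh \cite{I85}, Wright \cite{W92} and Blanc \cite{B12}, take all relations in the following subgroup as given.

\begin{defi}
The \emph{de Jonqui\`eres group} $\JJ$ consists of the maps $(g\cdot x,\,M(x)\cdot y)$, where $g\in\PGL_2(\kk)$ and $M\in\PGL_2(\kk(x))$ act by M\"obius transformations. It is the stabiliser of the pencil of lines through $[0:1:0]$.
\end{defi}

\begin{thm}[\cite{B12}]\label{thm:blanc}
Let $\tau=[Y:X:Z]$. Then $\Bir(\PP^2)$ is the quotient of $\PGL_3(\kk)\ast_{\PGL_3(\kk)\cap\JJ}\JJ$ by the relation $\sigma\tau=\tau\sigma$.
\end{thm}

Relations can also be obtained from the Sarkisov program; see \cite{LZ20}. Lamy's book project \cite{L} has a chapter on presentations, which we have not been able to consult.

The proof in \cite{UZ19} first treats relations inside $\JJ$. Two inductions remove the infinitely near base-points from all partial products of a word, and a third one, with several cases, lowers their degrees. Theorem~\ref{thm:blanc}, which rests on a further analysis of base-points, then gives the result. We keep this division into two steps. The first step becomes a direct construction (Lemmas~\ref{lem:pgl2} and \ref{lem:H}--\ref{lem:add}, and Proposition~\ref{prop:J}). A reader who accepts Theorem~\ref{thm:blanc} needs nothing more (Remark~\ref{rmk:blanc}). The remaining lemmas make the proof independent of that theorem.

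Several ideas are borrowed. That (\ref{rel5}) is a relation of $\PGL_2(\kk)\times\PGL_2(\kk)$ is pointed out in \cite{UZ19}. Lemma~\ref{lem:pgl2} is classical for a field, and its proof by a general point is in the spirit of Weil's group chunks \cite{W55}. Lemma~\ref{lem:add}, where a few relations between translations imply all the others, is akin to Baumslag's finitely presented metabelian group \cite{B72}. Lowering the highest point of a relation, as we do in Section~\ref{sec:proof}, is the method of \cite{I85,B12}. Lemma~\ref{lem:division} is an algebraic substitute for the choice of base-points of large multiplicity in that method.

\section{Useful relations}

\subsection{Preliminaries}
We begin with two facts about $2\times2$ matrices. For a ring $R$, let $\Aff(R)$ be the group of maps $z\mapsto az+b$ with $a\in R^*$ and $b\in R$.

\begin{lem}\label{lem:pgl2}
Let $R$ be a finite product of infinite fields $K_i$, and let $\varphi\colon\Gamma\to\PGL_2(R)=\prod\PGL_2(K_i)$ be a group homomorphism. Suppose that $\Gamma$ is generated by a subgroup $B$, which $\varphi$ identifies with $\Aff(R)$, and an element $w$, which $\varphi$ sends to $z\mapsto1/z$. Let $d_c,h\in B$ be the maps $z\mapsto cz$ and $z\mapsto 1-z$. If
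\[
w^2=1,\qquad wd_cw=d_c^{-1}\quad(c\in R^*),\qquad (wh)^3=1,
\]
then $\varphi$ is an isomorphism.
\end{lem}

\begin{proof}
The image contains the upper and lower triangular subgroups of each factor, so $\varphi$ is onto.

Since $d_cwB=wB$, the coset $bwB$ of an element $b\in B$ depends only on $b(0)\in R$. Call it $C_{b(0)}$. Then $bC_c=C_{b(c)}$ for all $b\in B$ and $c\in R$. For $c\in R^*$ we also have
\[
wC_c=wd_chwB=d_c^{-1}whwB=d_c^{-1}hwhB=C_{1/c}.
\]
Write $\gamma\in\ker\varphi$ as a word in $w$ and elements of $B$, and apply the images of its letters one after another to a point $c\in R^*$. If each coordinate of $c$ avoids a suitable finite set, all the points obtained lie in $R^*$. The two formulas then give $\gamma C_c=C_{\varphi(\gamma)(c)}=C_c$. So $\gamma$ lies in a conjugate of $B$, on which $\varphi$ is injective.
\end{proof}

\begin{defi}
The \emph{degree} of a non-constant $u\in\kk(x,y)$ is the common degree of coprime forms $U_0,U_1\in\kk[X,Y,Z]$ with $u=U_0/U_1$. A $2\times2$ matrix $M$ over $\kk[x]$ is \emph{reduced of degree $n$} if $M=x^nI+(\text{terms of lower degree})$ and its four entries have no common factor.
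\end{defi}

Note that $\deg u$ is unchanged when we apply an element of $\PGL_2(\kk)$ to $u$, or an element of $\PGL_3(\kk)$ to the variables.

\begin{lem}\label{lem:division}
Let $(u,v)\in\Bir(\PP^2)$, let $M$ be reduced of degree $n\geq1$, and put $v'=M(u)\cdot v$. Suppose that $\deg v'\leq\deg v\leq\deg u$ and $\deg v'<\deg u$. Then $M=M'N$, where $M'$ and $N$ are reduced of degrees $n-1$ and $1$, and
\[
\deg(N(u)\cdot v)<\deg u.
\]
\end{lem}

\begin{proof}
Let $a,b,b'$ be the degrees of $u,v,v'$. Write $u=U_0/U_1$ and $v=V_0/V_1$ in lowest terms, and let $V$ be the column with entries $V_0,V_1$. If $Q$ is a polynomial, row or matrix of degree $m$ in $x$, put $Q^*=U_1^mQ(u)$. Its entries are forms of degree $ma$.

The two entries of $M^*V$ have ratio $v'$, so their greatest common divisor $D$ has degree $na+b-b'$. Multiplying by the adjugate of $M^*$, we see that $D$ divides both entries of $(\det M)^*V$, and hence divides $(\det M)^*$. Now $\det M$ is a product of $n$ monic quadratic polynomials. For one of them, say $q$, the form $E=\gcd(D,q^*)$ therefore satisfies
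\[
\deg E\ \geq\ \frac{\deg D}{n}\ =\ a+\frac{b-b'}{n}\ >\ b.
\]
The last inequality holds because $a\geq b\geq b'$ and $a>b'$.

Let $L\subset\kk[x]^2$ be the $\kk[x]$-module of rows generated by $q\,\kk[x]^2$ and the rows of $M$. The Smith normal form of $M$ is $\mathrm{diag}(1,\det M)$, so $\kk[x]^2/L\simeq\kk[x]/(q)$ has dimension $2$ over $\kk$. For every non-zero $r\in L$,
\begin{equation}\label{eq:divides}
E\ \text{ divides }\ r^*V.
\end{equation}
Indeed, $E$ divides $q^*$ and $M^*V$, hence $U_1^mr^*V$ for large $m$, and $E$ is prime to $U_1$ because $q^*\equiv U_0^2\pmod{U_1}$.

If $r$ is a non-zero constant row, then $r^*V$ is a non-zero form of degree $b<\deg E$, so $r\notin L$. Thus $\kk[x]^2=L\oplus\kk^2$, and there is a constant matrix $C$ such that the rows of $N=xI-C$ lie in $L$. Division with remainder gives $M=M'N+M_0$ with $M_0$ constant. The rows of $M_0$ lie in $L$, so $M_0=0$. As $M$ is reduced, so are $M'$ and $N$. Finally, $E$ divides both entries of $N^*V$ by \eqref{eq:divides}, whence $\deg(N(u)\cdot v)\leq a+b-\deg E<a$.
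\end{proof}

\subsection{Relations}
Let $G$ be the abstract group defined by the presentation in the Main Theorem. Relations (\ref{rel1})--(\ref{rel5}) hold between the maps themselves, so there is a natural homomorphism $\pi\colon G\to\Bir(\PP^2)$. In particular $A=\PGL_3(\kk)$ embeds in $G$, and we regard it as a subgroup. Inside a subgroup on which $\pi$ is injective, any identity can be checked on birational maps.

Let $B\subset A$ be the group of maps $(ax+b,cy+d)$ with $ac\neq0$, and put $H=\langle B,\sigma\rangle\subset G$.

\begin{lem}\label{lem:H}
The map $\pi$ sends $H$ isomorphically onto $\PGL_2(\kk)\times\PGL_2(\kk)$, acting on $x$ and $y$ separately. The element $\tau=(y,x)\in A$ normalises $H$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:pgl2} with $R=\kk\times\kk$ and $w=\sigma$. Its hypotheses are (\ref{rel2}), (\ref{rel4}) and (\ref{rel5}). The second claim holds because $\tau$ normalises $B$ and, by (\ref{rel3}), commutes with $\sigma$.
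\end{proof}

\begin{notation}
From now on $w$ is the element of $H$ above $(x,1/y)$. For $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\GL_2(\kk)$, let $\alpha(g)$ be the element of $H$ above $(g\cdot x,y)$, and put
\[
\beta(g)=[aX+bZ:Y:cX+dZ]\in A,\qquad \mu(g)=\beta(g)^{-1}\alpha(g)\in G.
\]
Both $\alpha$ and $\beta$ are homomorphisms, $w$ commutes with every $\alpha(g)$, and $\pi(\mu(g))=(x,(cx+d)y)$.
\end{notation}

The next two lemmas lift the homotheties and the translations of $\Aff(\kk(x))$ to $G$.

\begin{lem}\label{lem:mult}
There is a homomorphism $\kk(x)^*\to G$, $f\mapsto\mu_f$, such that $\mu_{cx+d}=\mu(g)$ whenever $g$ has second row $(c,d)$. It satisfies $\pi(\mu_f)=(x,fy)$ and $w\mu_fw=\mu_f^{-1}$, and its image is normalised by every $\alpha(g)$.
\end{lem}

\begin{proof}
Since $\alpha$ and $\beta$ are homomorphisms,
\begin{equation}\label{eq:cocycle}
\alpha(g)^{-1}\mu(g')\alpha(g)=\mu(g)^{-1}\mu(g'g)\qquad\text{for all }g,g'\in\GL_2(\kk).
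\end{equation}
If $g'$ has second row $(0,1)$, then $\beta(g')$ lies in $B$ and equals $\alpha(g')$. So $\mu(g')=1$, and \eqref{eq:cocycle} gives $\mu(g'g)=\mu(g)$. Hence $\mu(g)$ depends only on the second row $(c,d)$ of $g$, and we may call it $\mu_\ell$, where $\ell=cx+d\neq0$. Taking $g$ scalar in \eqref{eq:cocycle}, we get $\mu_{\lambda\ell}=\mu_\lambda\mu_\ell$ for $\lambda\in\kk^*$.

Conjugation by $w$ inverts every $\mu_\ell$. For constant $\ell$ this is an identity in $H$, as $g$ can be taken diagonal. For $\ell=x$, the matrix $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ gives $\mu_x=\rho\sigma w$ with $\rho=[Z:Y:X]\in S_3$, and by (\ref{rel3})
\[
w\mu_xw=w\rho\sigma=w\sigma\rho=\mu_x^{-1}.
\]
If $c\neq0$, then \eqref{eq:cocycle} with $g'=s$ and $g=\left(\begin{smallmatrix}c&d\\0&1\end{smallmatrix}\right)$ gives $\mu_{cx+d}=\alpha(g)^{-1}\mu_x\alpha(g)$, which is inverted as well.

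It follows that $w$ inverts the left side of \eqref{eq:cocycle}, and so it inverts $\mu_\ell^{-1}\mu_{\ell'}$ for all $\ell,\ell'$. This says that $\mu_\ell\mu_{\ell'}^{-1}=\mu_{\ell'}^{-1}\mu_\ell$, so the $\mu_\ell$ commute. The group $\kk(x)^*$ is the product of $\kk^*$ and the free abelian group on the polynomials $x-a$. Therefore $\ell\mapsto\mu_\ell$ extends to a homomorphism. The remaining claims need only be checked on the generators $\mu_\ell$, where the last one is \eqref{eq:cocycle}.
\end{proof}

Put $t=(x,y+1)\in B$. It commutes in $H$ with every $\alpha(g)$. Define $t_0=1$ and $t_f=\mu_ft\mu_f^{-1}$ for $f\in\kk(x)^*$. Then $\pi(t_f)=(x,y+f)$, and $\mu_et_f\mu_e^{-1}=t_{ef}$ for $e\in\kk(x)^*$.

\begin{lem}\label{lem:add}
We have $t_et_f=t_{e+f}$ for all $e,f\in\kk(x)$.
\end{lem}

\begin{proof}
The claim is unaffected when $e$ and $f$ are multiplied by the same element of $\kk(x)^*$. So we may assume that they are polynomials of degree at most $n$, and we use induction on $n$. If $g$ has second row $(c,d)$, then $t_{cx+d}=\beta(g)^{-1}t\beta(g)\in A$. For $n\leq1$ the claim is therefore an identity in $A$.

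Let $n\geq2$. View polynomials of degree at most $n$ as binary forms of degree $n$, so that each of them has a zero in $\PP^1$. By induction, the claim holds for any two of them with a common zero. If $e$ and $f$ have none, choose zeros $a,b,c$ of $e$, $f$, $e+f$ respectively. These points are distinct. As $n\geq2$, there is a form $p$ of degree $n$ that vanishes at $a$ and $b$ but not at $c$. Scale it so that $f-p$, and hence also $e+p$, vanishes at $c$. Using the common zeros $b$, $a$, $c$ in this order, we find
\[
t_et_f=t_et_pt_{f-p}=t_{e+p}t_{f-p}=t_{e+f}.\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

Let $P=A\cap\JJ$ be the stabiliser of $[0:1:0]$ in $A$, and put $J=\langle P,\sigma\rangle\subset G$. Since $B\subset P$, we have $H\subset J$.

\begin{prop}\label{prop:J}
The map $\pi$ sends $J$ isomorphically onto $\JJ$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:mult} and~\ref{lem:add}, the elements $t_e\mu_f$ form a subgroup of $J$, which $\pi$ identifies with $\Aff(\kk(x))$. Let $\Gamma\subset J$ be generated by this subgroup and $w$. We know that $w\mu_fw=\mu_f^{-1}$, and the identities $w^2=(wt\mu_{-1})^3=1$ hold in $H$. By Lemma~\ref{lem:pgl2} with $R=\kk(x)$, the map $\pi$ identifies $\Gamma$ with $\PGL_2(\kk(x))$.

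Each $\alpha(g)$ commutes with $t$ and $w$ and normalises the group of the $\mu_f$, so it normalises $\Gamma$. The subgroup $\Gamma\,\alpha(\GL_2(\kk))$ of $J$ contains $\sigma=w\,\alpha\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It also contains the elements $\beta(g)=\alpha(g)\mu(g)^{-1}$ and $t_{cx+d}$, which generate $P$. So it equals $J$, and $\pi(J)=\JJ$. If $\pi(\gamma\alpha(g))=1$ with $\gamma\in\Gamma$, the first component shows that $g$ is scalar. Then $\alpha(g)=1$, and so $\gamma=1$.
\end{proof}

\begin{rmk}\label{rmk:blanc}
One can now conclude as in \cite{UZ19}. The homomorphisms $A\to G$ and $\JJ\simeq J\to G$ agree on $P$, and $\sigma\tau=\tau\sigma$ in $G$. By Theorem~\ref{thm:blanc} they extend to a homomorphism $\Bir(\PP^2)\to G$, which is inverse to $\pi$. The argument below does not use this remark.
\end{rmk}

\begin{lem}\label{lem:linear}
If $j\in J$ and the second component of $\pi(j)$ has degree $1$, then $j\in HP$.
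\end{lem}

\begin{proof}
The second component is a quotient of two linear forms and does not lie in $\kk(x)$. So a M\"obius transformation turns it into $(y+a'x+b')/(cx+d)$ for some $a',b',c,d\in\kk$. Another one turns the first component into $(ax+b)/(cx+d)$, with the same denominator. Thus $\pi(j)\in\pi(HP)$, and Proposition~\ref{prop:J} applies.
\end{proof}

\begin{defi}
Consider the graph whose vertices are the cosets $J\gamma$, $\gamma\in G$, and in which $J\gamma$ and $Jg\gamma$ are \emph{neighbours} for all $\gamma\in G$ and $g\in A$. The \emph{height} $\delta(J\gamma)\geq1$ is the degree of the first component of $\pi(\gamma)$.
\end{defi}

The height is well defined, since $J$ changes the first component only by M\"obius transformations. The graph is connected, since $J$ and $A$ generate $G$. As $A$ is $2$-transitive on $\PP^2$, we have $A=P\cup P\tau P$. Hence every neighbour of $J\gamma$ other than itself has the form $J\tau j\gamma$ with $j\in J$. Finally, Lemma~\ref{lem:H} gives
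\begin{equation}\label{eq:H}
J\tau\eta=J\tau\qquad\text{for all }\eta\in H.
\end{equation}

\begin{lem}\label{lem:peak}
Let $F_1,F_2\neq F$ be neighbours of a vertex $F$. Suppose that $\delta(F_1)\leq\delta(F)$ and $\delta(F_2)\leq\delta(F)$, and that at least one of these inequalities is strict. Then $F_1$ and $F_2$ are joined by a path whose inner vertices all have height less than $\delta(F)$.
\end{lem}

\begin{proof}
Choose $\gamma\in G$ and $j\in J$ such that
\[
F=J\gamma,\qquad F_1=J\tau\gamma,\qquad F_2=J\tau j\gamma.
\]
By \eqref{eq:H}, the pair $(\eta\gamma,\eta'j\eta^{-1})$ gives the same vertices for all $\eta,\eta'\in H$. So we may replace $j$ by any element of $HjH$. We first arrange that $\pi(j)=(x,M(x)\cdot y)$ with $M\in\GL_2(\kk(x))$. After conjugating by some $\alpha(g)$, the matrix $M$ is defined and invertible at $x=\infty$. After multiplying it by a constant matrix, $M(\infty)=I$. Clearing denominators and common factors makes $M$ reduced of some degree $n$. We use induction on $n$. If $n=0$, then $j=1$ and $F_1=F_2$.

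Let $n=1$. Conjugating $M$ by a constant matrix, we make it upper triangular, so that $M(x)\cdot y=((x-a)y+b)/(x-c)$. The substitution of $a+1/x$ for $x$ turns this into $(y+bx)/((a-c)x+1)$, which has degree $1$. By Lemma~\ref{lem:linear} we may thus assume that $j\in P$. Then $F_2=J(\tau j\tau)\tau\gamma$ is a neighbour of $F_1$.

Let $n\geq2$. Exchanging $F_1$ and $F_2$ replaces $(\gamma,j)$ by $(j\gamma,j^{-1})$ and $M$ by its adjugate, which is again reduced of degree $n$. So we may assume that $\delta(F_2)\leq\delta(F_1)$. If $\pi(\gamma)=(u,v)$, the heights of $F,F_1,F_2$ are the degrees of $u$, $v$, $M(u)\cdot v$. Lemma~\ref{lem:division} gives a factorisation $M=M'N$, which lifts by Proposition~\ref{prop:J} to a factorisation $j=j'j''$ in $J$. By the same lemma, the neighbour $F_3=J\tau j''\gamma$ of $F$ has height less than $\delta(F)$. It is a neighbour of $F_1$ by the case $n=1$. The induction hypothesis, applied to the pair $(j''\gamma,j')$, joins it to $F_2$.
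\end{proof}

\begin{proof}[Proof of the Main Theorem]
By the theorem of Noether and Castelnuovo, $\pi$ is onto. Let $\gamma\in\ker\pi$. The vertices $J$ and $J\gamma$ have height $1$. Among the paths from $J$ to $J\gamma$, take those whose maximal height $m$ is least, and among these take one with the fewest vertices of height $m$. It may be chosen without repeated vertices. If $m>1$, the last vertex of height $m$ is an inner vertex, and Lemma~\ref{lem:peak} lets us bypass it through lower vertices. This contradicts the choice of the path. So all its vertices have height $1$.

We claim that each of them has the form $Jg$ with $g\in A$. This is true of the first one. If $Jg$ is followed by $J\tau jg$, then the second component of $\pi(j)$ has degree $\delta(J\tau jg)=1$, because $g$ is linear. By Lemma~\ref{lem:linear} and \eqref{eq:H}, $J\tau jg=J\tau pg$ for some $p\in P$. This proves the claim.

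In particular $\gamma=jg$ with $j\in J$ and $g\in A$. From $\pi(\gamma)=1$ we get $g\in A\cap\JJ=P$. So $\gamma\in J$, and $\gamma=1$ by Proposition~\ref{prop:J}. Hence $\pi$ is an isomorphism.
\end{proof}

\end{document}
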